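\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[all]{xy}

\title[The determinant fibration over a real curve]{The determinant fibration over a real curve:\\ a proof without gauge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\baselineskip=16pt

\begin{abstract}
Let $M(r,d)$ be the moduli space of stable bundles of coprime rank and degree over a real curve $(\Sigma,\tau)$. Baird proved that the mod 2 cohomology of a component of $M(r,d)^\tau$ is the tensor product of that of a torus and that of the fixed determinant locus $M(r,\xi)^\tau$, and that the $r$-torsion of the torus acts trivially on the second factor.

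We give a short proof, valid for all real curves. We correct the determinant of a bundle by extending it by a line bundle and then dividing by a section. This defines a rational map to $M(r,\xi)$, and the closure of its graph extends every cohomology class. The same argument recovers the corresponding theorem of Harder--Narasimhan and Atiyah--Bott on the complex moduli space.

MSC 14H60, 14P25.
\end{abstract}

\maketitle

\section{Introduction}

Fix a compact Riemann surface $\Sigma$ of genus $g\geq 2$ and coprime integers $r\geq 1$ and $d$. Stable bundles of rank $r$ and degree $d$ on $\Sigma$ are parametrized by a smooth projective variety $M(r,d)$. The determinant
$$\det: M(r,d)\rightarrow M(1,d)$$
is a fibre bundle, and its fibre over $\xi$ is written $M(r,\xi)$. The Jacobian $M(1,0)$ acts on $M(r,d)$ by tensor product, and its $r$-torsion subgroup $Jac[r]$ preserves each fibre.

Harder and Narasimhan \cite{HN} showed, by counting points over finite fields, that $Jac[r]$ acts trivially on the rational cohomology of $M(r,\xi)$. Atiyah and Bott \cite{AB} obtained the integral statement by gauge theory, along with the decomposition of $H^*(M(r,d);\Z)$ as the tensor product of the cohomology of the fibre and the base. Hausel and Pauly \cite{HP} gave another proof of the rational statement using the Hitchin fibration.

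Now let $\tau$ be an antiholomorphic involution of $\Sigma$, possibly without fixed points. The pair $(\Sigma,\tau)$ is a \emph{real curve}, and a bundle is \emph{Real} if it is equipped with an antilinear, antiholomorphic involution covering $\tau$. The rule $E\mapsto\tau^*\overline{E}$ defines an involution $\tau$ of $M(r,d)$, which preserves $M(r,\xi)$ when $\xi$ is Real. The identity component $M(1,0)^\tau_0$ of the fixed locus in the Jacobian is a compact torus of dimension $g$. Denote its $r$-torsion subgroup by $\Gamma_g$.

Let $\xi$ be a Real line bundle of degree $d$, and let $w\in H^1(\Sigma^\tau;\Z_2)$ be the first Stiefel--Whitney class of its real locus. By \cite{BHH,Sch}, the path component of $M(r,d)^\tau$ consisting of Real bundles with Stiefel--Whitney class $w$ is
\begin{equation}\label{component}
M(r,d)^\tau_w=\{E\in M(r,d)^\tau \mid \xi\otimes(\det E)^{-1}\in M(1,0)^\tau_0\}.
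\end{equation}
The purpose of this paper is to give a simple proof of the first main theorem of \cite{B2}.

\begin{thm}[Baird {\cite[Theorem 1.1]{B2}}]\label{main}
The restriction map
$$H^*(M(r,d)^\tau_w;\Z_2)\rightarrow H^*(M(r,\xi)^\tau;\Z_2)$$
is surjective. The group $\Gamma_g$ acts trivially on $H^*(M(r,\xi)^\tau;\Z_2)$, and
$$H^*(M(r,d)^\tau_w;\Z_2)\cong H^*(M(r,\xi)^\tau;\Z_2)\otimes H^*(M(1,0)^\tau_0;\Z_2).$$
\end{thm}

As in \cite{B2}, this is a Leray--Hirsch isomorphism, so it respects the grading and the module structure over the cohomology of the torus. Dividing the Poincar\'e polynomials of \cite{B1,LS} by $(1+t)^g$ therefore gives the mod 2 Betti numbers of $M(r,\xi)^\tau$. Brugall\'e and Schaffhauser \cite{BS} use this to show that $M(r,\xi)$ is maximal when the curve is. The later papers \cite{Fu,DN} concern the case of varying determinant.

To our knowledge, the only previous proof of Theorem \ref{main} is the original one. It computes the Poincar\'e series of the classifying space of the real gauge group with constant determinant by an Eilenberg--Moore spectral sequence, compares the answer with a series computed in \cite{B1}, and then shows that the real Harder--Narasimhan stratification is equivariantly perfect for that group. The proof below uses none of these steps and computes no Betti numbers. It rests on one construction with bundles and on the fundamental class of a real algebraic variety. The other theorems of \cite{B2} are not reproved here.

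With the involution omitted, the argument also proves the following known result.

\begin{thm}[Harder--Narasimhan, Atiyah--Bott]\label{complex}
For any line bundle $\xi$ of degree $d$ and any commutative ring $R$, the restriction map $H^*(M(r,d);R)\rightarrow H^*(M(r,\xi);R)$ is surjective, and $Jac[r]$ acts trivially on $H^*(M(r,\xi);R)$.
\end{thm}

The first clause of \cite[Theorem 1.1]{B2} is printed with $M(r,\xi)$ where $M(r,\xi)^\tau$ is evidently intended. Theorems \ref{main} and \ref{complex} together cover both readings.

The tools we use have earlier sources. Producing cohomology classes from the class of a diagonal or a graph is the method of Beauville \cite{Be}, following Ellingsrud and Str\o mme, and of McGerty and Nevins \cite{MN}. Beauville's determinantal formula for the diagonal does not apply directly to $M(r,\xi)$, where the degeneracy locus has excess dimension $g$, and we need no such formula. Changing the rank through extensions by trivial bundles goes back to Atiyah \cite{A} and is familiar from work on the rationality of these moduli spaces (see \cite{KS}). What appears to be new is the use of such an extension to retract onto the fixed determinant locus.

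In \S\ref{strategy} we state the retraction property and explain how it extends cohomology classes. In \S\ref{families} we set up Real families, in a way that does not require $\Sigma$ to have a real point. The retraction is constructed in \S\ref{extensions}, where Theorem \ref{main} is proved. Theorem \ref{complex} is proved in \S\ref{complexsection}.

\textbf{Notational conventions:}
We abbreviate
$$M=M(r,d),\quad N=M(r,\xi),\quad M_w=M(r,d)^\tau_w,\quad J=M(1,0),\quad T=M(1,0)^\tau_0.$$
Coefficients are in $\Z_2$ unless others are shown. A \emph{real variety} is a quasi-projective variety $Y$ defined over $\R$. We identify it with its complex points and write $Y^\tau$ for its real points, with the Euclidean topology. Real algebraic vector bundles are those defined over $\R$, so their direct images, extension groups and total spaces are defined over $\R$ as well. Every projection $Y\times\Sigma\rightarrow Y$ is called $\pi$, and obvious pull-backs are not written.

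\section{Basic strategy}\label{strategy}

We need the following standard facts (see \cite[Chapter 5]{N}). The variety $M$ is smooth, irreducible and projective of dimension $r^2(g-1)+1$, and over $\C$ there is a universal bundle on $M\times\Sigma$. Stability is a Zariski open condition, and a family of stable bundles induces a morphism to $M$. A stable bundle $E$ has only scalar endomorphisms, and $H^1(E)=0$ if $d>r(2g-2)$.

Theorem \ref{main} would be immediate if $M_w$ retracted onto $N^\tau$. We prove a weaker statement, in which the retraction is a rational map on an auxiliary variety.

\begin{prop}\label{retraction}
There exist a smooth irreducible real variety $X$, a $\tau$-invariant Zariski open set $U\subseteq X$, a real morphism $q:U\rightarrow N$ and a continuous map $\sigma:M_w\rightarrow X^\tau$ such that $\sigma(N^\tau)\subseteq U^\tau$ and $q\circ\sigma$ is the identity on $N^\tau$.
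\end{prop}

In other words there is a commutative diagram
\begin{equation}\label{diagram}
\xymatrix{ N^\tau \ar[r]^{\sigma} \ar[d]_{i} & U^\tau \ar[r]^{q} \ar[d] & N^\tau \\
M_w \ar[r]^{\sigma} & X^\tau & }
\end{equation}
whose vertical arrows are inclusions and whose top row composes to the identity.

The idea is as follows. Given $E\in M$, put $L=\xi\otimes(\det E)^{-1}$. Any extension
$$0\rightarrow L\rightarrow F\rightarrow E\rightarrow 0$$
has rank $r+1$ and determinant $\xi$. If $s$ is a nowhere vanishing section of $F$, then $F/\cO s$ has rank $r$ and determinant $\xi$, and this will be the value of $q$. When $E\in N$ we have $L=\cO$, and the section $s=1$ gives back $E$. This section must be continued as $E$ leaves $N$. That is impossible for the split extension, but for a general extension $H^1(F)$ vanishes and there is no obstruction.

A rational map is enough for cohomological purposes, by the next lemma. It relies on a theorem of Borel and Haefliger \cite[\S3]{BH} (see also \cite[Chapter 11]{BCR}): \emph{if $Z$ is an irreducible real variety of dimension $m$, there is a Borel--Moore homology class $[Z^\tau]\in H_m^{BM}(Z^\tau;\Z_2)$ that restricts to the fundamental class of the $m$-manifold of smooth real points.}

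\begin{lem}\label{extend}
Let $X$ be a smooth irreducible real variety, $U\subseteq X$ a $\tau$-invariant Zariski open set, and $q:U\rightarrow Y$ a real morphism to a projective real variety. For every $\alpha\in H^k(Y^\tau)$ there is a class $\beta\in H^k(X^\tau)$ with $\beta|_{U^\tau}=q^*\alpha$.
\end{lem}

\begin{proof}
We may assume $U$ is nonempty. Let $Z\subseteq X\times Y$ be the Zariski closure of the graph of $q$. It is an irreducible real variety of dimension $m=\dim X$. Let $p_1:Z^\tau\rightarrow X^\tau$ and $p_2:Z^\tau\rightarrow Y^\tau$ be the projections. Since $Y$ is projective, $p_1$ is proper. Define $\beta$ to be the Poincar\'e dual of
$$(p_1)_*\big([Z^\tau]\cap p_2^*\alpha\big)\in H^{BM}_{m-k}(X^\tau).$$
The graph is closed in $U\times Y$, so the part of $Z$ above $U$ is exactly the graph. Thus $p_1$ identifies $p_1^{-1}(U^\tau)$ with $U^\tau$, and under this identification $p_2$ becomes $q$ and $[Z^\tau]$ restricts to $[U^\tau]$. Cap product, proper push-forward and Poincar\'e duality all commute with restriction to open sets. Hence $\beta|_{U^\tau}$ is dual to $[U^\tau]\cap q^*\alpha$, so it equals $q^*\alpha$.
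\end{proof}

This lemma is the only place where mod 2 coefficients are essential.

\section{Real families}\label{families}

We need Real families containing the bundles $E\in M_w$ and the line bundles $\xi\otimes(\det E)^{-1}$. If $\Sigma^\tau$ is empty, universal bundles need not exist over $\R$. We avoid this difficulty by recording the line bundle as a divisor. Recall that for $m\geq 2g-1$ the Abel--Jacobi map on $\Sym^m\Sigma$ is a bundle with fibre $\C P^{m-g}$. Write $P=\Sym^{2g^2}\Sigma$.

\begin{lem}\label{divisors}
There is a continuous map $\delta:T\rightarrow P^\tau$ such that $\cO(\delta(L)-D_0)\cong L$ for all $L\in T$, where $D_0=\delta(\cO)$.
\end{lem}

\begin{proof}
Choose $x\in\Sigma$ and let $D_1=g(x+\tau x)$. The map $\Sym^{2g}\Sigma\rightarrow J$, $D\mapsto\cO(D-D_1)$, is a $\tau$-equivariant proper submersion, and so induces a proper submersion of fixed loci. Over $T$ the latter is a fibre bundle with connected fibre $|D_1|^\tau\cong\R P^g$. Therefore every loop in $T$ based at $\cO$ lifts to a loop based at $D_1$. Write $T\cong(S^1)^g$ as a Lie group, lift the $g$ circle factors to loops $\delta_1,\dots,\delta_g$, and set $\delta(t_1,\dots,t_g)=\delta_1(t_1)+\dots+\delta_g(t_g)$.
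\end{proof}

Define the real variety
$$S=\{(E,D)\in M\times P\mid \det E\otimes\cO(D-D_0)\cong\xi\}.$$
It is a bundle of projective spaces over $M$, so it is smooth, irreducible and projective, and \emph{its dimension does not depend on $d$}. By (\ref{component}) and Lemma \ref{divisors} we have a continuous map
\begin{equation}\label{lift}
y:M_w\rightarrow S^\tau,\qquad y(E)=\big(E,\ \delta(\xi\otimes(\det E)^{-1})\big),
\end{equation}
which sends $N^\tau$ into $N\times\{D_0\}$. Let $\cD\subset P\times\Sigma$ be the universal divisor, and let $\cL$ be the pull-back of $\cO(\cD-P\times D_0)$ to $S\times\Sigma$. It is a Real line bundle, and its restriction to $N\times\{D_0\}\times\Sigma$ is the trivial Real line bundle.

Tensoring with a power of the Real line bundle $\cO(x+\tau x)$ raises $d$ and changes $\xi$, while preserving the pair $(M_w,N^\tau)$, the real variety $N$ and the tensor product actions. So we may assume from now on that
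\begin{equation}\label{large}
d>r(2g-2)\qquad\text{and}\qquad n-g+1>\dim S,\quad\text{where } n=d-r(g-1).
\end{equation}
Then every $E\in M$ has $H^1(E)=0$ and $\dim H^0(E)=n$.

The next lemma is a variant of the usual weight argument for the existence of a universal bundle \cite[Chapter 5]{N}.

\begin{lem}\label{universal}
There is a Real vector bundle $\cE$ on $S\times\Sigma$ whose restriction to $\{(E,D)\}\times\Sigma$ is isomorphic to $E$ for every $(E,D)\in S$.
\end{lem}

\begin{proof}
Pulling back a universal bundle from $M\times\Sigma$ gives a complex bundle $\cE$ with the required restrictions. Since stable bundles are simple, any other such bundle is $\cE\otimes\pi^*A$ for a line bundle $A$ on $S$, and the automorphisms of $\cE$ are the constant scalars.

Choose integers $a,b$ with $an+br=1$. The bundle $\det\cE\otimes\cL\otimes\xi^{-1}$ is trivial on each fibre of $\pi$, so
$$\Lambda(\cE)=(\det\pi_*\cE)^{a}\otimes\big(\pi_*(\det\cE\otimes\cL\otimes\xi^{-1})\big)^{b}$$
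is a line bundle on $S$. It satisfies $\Lambda(\cE\otimes\pi^*A)\cong\Lambda(\cE)\otimes A$, and a scalar automorphism $c$ of $\cE$ acts on it by $c^{an+br}=c$. So there is, up to isomorphism, exactly one choice of $\cE$ with $\Lambda(\cE)$ trivial. Make this choice.

Because $\cL$ and $\xi$ are Real, $\tau^*\overline{\cE}$ has the same properties, and is therefore isomorphic to $\cE$. This gives an antilinear lift $\phi$ of $\tau$ to $\cE$, whose square is a scalar $c\neq 0$. Together with the involutions of $\cL$ and $\xi$, it induces an antilinear map of $H^0(S,\Lambda(\cE))\cong\C$ with square $c$. Such a map has the form $z\mapsto u\bar z$, so $c=|u|^2>0$. Then $c^{-1/2}\phi$ is an involution.
\end{proof}

\section{Extensions and the proof of Theorem \ref{main}}\label{extensions}

For $(E,D)\in S$ write $L=\cO(D-D_0)$. Since $E$ is stable of positive degree and $\deg L=0$, we have $\Hom(E,L)=0$. By cohomology and base change, $R^1\pi_*(\cE^*\otimes\cL)$ is a Real vector bundle on $S$ with fibres $\Ext^1(E,L)$. Let $B$ be its total space. The vanishing of $\Hom(E,L)$ also gives
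$$\Ext^1_{B\times\Sigma}(\cE,\cL)=H^0\big(B,R^1\pi_*(\cE^*\otimes\cL)\big),$$
so the tautological section defines an extension of Real bundles
\begin{equation}\label{univext}
0\rightarrow\cL\rightarrow\cF\rightarrow\cE\rightarrow 0
\end{equation}
on $B\times\Sigma$. Over a point $e\in\Ext^1(E,L)$ of $B$ it restricts to the extension $F_e$ with class $e$. Note that $\det F_e\cong\xi$. By semicontinuity,
$$W=\{e\in B\mid H^1(F_e)\neq 0\}$$
is a $\tau$-invariant closed subvariety of $B$.

\begin{lem}\label{general}
The complex codimension of $W$ in $B$ is greater than $\dim S$. Consequently the real vector bundle $B^\tau\rightarrow S^\tau$ has a continuous section $\epsilon$ that avoids $W$.
\end{lem}

\begin{proof}
Fix $(E,D)\in S$ and let $K$ be the canonical bundle of $\Sigma$. As $H^1(E)=0$, the group $H^1(F_e)$ is the cokernel of the cup product with $e$,
$$H^0(E)\rightarrow H^1(L).$$
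By Serre duality, $e$ is a linear form on $H^0(E\otimes K\otimes L^{-1})$, and the cokernel is nonzero exactly when $e$ vanishes on $H^0(E)\cdot\omega$ for some nonzero $\omega\in H^0(K\otimes L^{-1})$.

Multiplication by $\omega$ is injective, so for fixed $\omega$ this imposes $n$ independent linear conditions on $e$. Since $K\otimes L^{-1}$ has degree $2g-2$, the class $[\omega]$ ranges over a projective space of dimension at most $g-1$. Hence $W$ meets every fibre of $B\rightarrow S$ in codimension at least $n-g+1$, which exceeds $\dim S$ by (\ref{large}).

Stratify $W$ by its successive singular loci and take real points. This writes $W^\tau$ as a finite union of submanifolds of $B^\tau$, each of codimension greater than $\dim S^\tau$. A smooth section transverse to all of them misses them.
\end{proof}

\begin{proof}[Proof of Proposition \ref{retraction}]
Over $B\setminus W$, the sheaf $\pi_*\cF$ is a Real vector bundle with fibres $H^0(F_e)$. Let $X$ be its total space,
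$$X=\{(e,s)\mid e\in B\setminus W,\ s\in H^0(F_e)\}.$$
This is a smooth irreducible real variety. Let $U\subseteq X$ be the set where $s$ vanishes nowhere on $\Sigma$ and $F_e/\cO s$ is stable. It is Zariski open and $\tau$-invariant. The quotient of $\cF$ by the tautological section is a Real family of stable bundles over $U$, of rank $r$ and determinant $\xi$. It therefore defines a real morphism
$$q:U\rightarrow N,\qquad q(e,s)=F_e/\cO s.$$

Composing (\ref{lift}) with the section of Lemma \ref{general} gives a continuous map $\epsilon\circ y:M_w\rightarrow(B\setminus W)^\tau$. Let $V\rightarrow M_w$ be the pull-back along this map of the real vector bundle $X^\tau\rightarrow(B\setminus W)^\tau$. Above $N\times\{D_0\}$ the Real line bundle $\cL$ is trivial, and the image of $1$ under the inclusion $\cL\rightarrow\cF$ defines a continuous section of $V$ over $N^\tau$. Since $N^\tau$ is closed in the compact manifold $M_w$, the Tietze theorem and a partition of unity extend it to a section $s$ of $V$ over all of $M_w$. Define
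$$\sigma:M_w\rightarrow X^\tau,\qquad \sigma(E)=\big(\epsilon(y(E)),\,s(E)\big).$$
For $E\in N^\tau$, the section $s(E)$ spans the subbundle $L=\cO$ in (\ref{univext}). It vanishes nowhere and the quotient by it is the stable bundle $E$. Thus $\sigma(E)\in U^\tau$ and $q(\sigma(E))=E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\alpha\in H^k(N^\tau)$. By Lemma \ref{extend} there is $\beta\in H^k(X^\tau)$ with $\beta|_{U^\tau}=q^*\alpha$. Diagram (\ref{diagram}) gives
$$i^*(\sigma^*\beta)=(\sigma|_{N^\tau})^*q^*\alpha=\alpha,$$
so $i^*:H^*(M_w)\rightarrow H^*(N^\tau)$ is surjective.

For $t\in T$ define $i_t:N^\tau\rightarrow M_w$ by $i_t(E)=E\otimes t$. As $T$ is path connected, each $i_t$ is homotopic to $i$. For $\gamma\in\Gamma_g$ we have $i_\gamma=i\circ\gamma$, so $\gamma^*i^*=i^*$. Since $i^*$ is surjective, $\gamma^*$ is the identity.

Finally, consider the map $M_w\rightarrow T$, $E\mapsto\det E\otimes\xi^{-1}$. The map $i_t$ identifies $N^\tau$ with the fibre over $t^r$, and local sections of the covering $t\mapsto t^r$ of $T$ give local trivializations. So this is a fibre bundle, and restriction to each fibre is surjective because $i_t^*=i^*$. The Leray--Hirsch theorem yields $H^*(M_w)\cong H^*(N^\tau)\otimes H^*(T)$.
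\end{proof}

\section{The complex moduli space}\label{complexsection}

\begin{proof}[Proof of Theorem \ref{complex}]
Over $\C$ the two lemmas of \S\ref{families} are unnecessary. Take $S=M$ and $y=\mathrm{id}$, and twist by a line bundle so that (\ref{large}) holds. Let $\cE$ be a universal bundle, and let $\cL$ be the pull-back of a Poincar\'e line bundle on $J\times\Sigma$ along $E\mapsto\xi\otimes(\det E)^{-1}$. Then $\cL$ is trivial on $N\times\Sigma$.

Construct $B$, $W$, $X$, $U$ and $q$ as in \S\ref{extensions}. The real codimension of $W$ exceeds the real dimension of $S$, so $B\rightarrow S$ has a continuous section avoiding $W$. Extending the section $1$ as before, we obtain a continuous map $\sigma:M\rightarrow X$ with $\sigma(N)\subseteq U$ and $q\circ\sigma=\mathrm{id}$ on $N$.

Complex varieties have integral fundamental classes \cite{BH} and complex manifolds are oriented, so the proof of Lemma \ref{extend} applies to complex points with coefficients in $R$. The first two paragraphs of the proof of Theorem \ref{main}, with $M$, $N$ and $J$ in place of $M_w$, $N^\tau$ and $T$, now give the result.
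\end{proof}

\end{document}
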